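\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Wt}{\widetilde{W}}
\DeclareMathOperator{\crit}{crit}

\title{Teaching the Dog to Cut Corners---Optimal Fr\'echet Simplification\\ in Truly Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To simplify a polygonal curve, one selects as few of its vertices as possible such that the curve through them stays within Fr\'echet distance $\delta$ of the original. Since 2019, the best known running time for this problem has been $O(n^3)$, where $n$ is the number of edges. This bound is conditionally optimal for some norms in high dimension, and it has remained the state of the art even in the plane.

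Buchin, Buchin, Meulemans, and Mulzer sped up the computation of the Fr\'echet distance by preprocessing short pieces of a curve, so that their interaction with any segment is found by one point location. Building on this idea, we show that for every fixed dimension $d$ there is an $\eps>0$ such that an optimal simplification in $\R^d$ can be found in expected time $O(n^{3-\eps})$. We obtain the same bound for minimizing the Fr\'echet distance when the number of vertices is prescribed.
\end{abstract}

\section{Introduction}

Curve simplification is a basic task in cartography, graphics, and trajectory analysis. We are given a polygonal curve $P$ with vertices $p_0,\dots,p_n$, and we would like to discard as many vertices as possible while keeping its shape. Before we can ask for an optimal solution, we must say how the error is measured.

The classic choice is \emph{local}: each edge of the simplification is compared with the part of $P$ that it replaces~\cite{II}. With the Hausdorff distance, this problem takes $O(n^2)$ time in the plane~\cite{CC} and subcubic time in every fixed dimension~\cite{BCDGS}. With the Fr\'echet distance, Godau~\cite{Godau} solved it in $O(n^3)$ time, and a near-quadratic algorithm is now known in the plane~\cite{SZ}.

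A local measure forces each retained vertex to be matched to itself. The Fr\'echet distance between the two curves imposes no such restriction, so a locally optimal solution may keep more vertices than necessary. Van Kreveld, L\"offler, and Wiratma~\cite{KLW} therefore studied the \emph{global} problem. In its \emph{min-\#} version, we are given $\delta$ and seek a shortest subsequence of the vertices, from $p_0$ to $p_n$, whose curve has Fr\'echet distance at most $\delta$ from $P$. In its \emph{min-$\delta$} version, the length is bounded and $\delta$ is minimized. They solved the min-\# problem in $O(kn^5)$ time, where $k$ is the output size. Bringmann and Chaudhury~\cite{BC} reduced this to $O(n^3)$, and van de Kerkhof et al.~\cite{KKLMW} also gave a cubic algorithm.

Bringmann and Chaudhury further showed that, under the $\forall\forall\exists$-OV hypothesis, there is no $O(n^{3-\eps}\,\mathrm{poly}(d))$-time algorithm for the $L_p$-norm in $\R^d$, for $1\le p<\infty$ and $p\neq 2$. Their instances need a dimension that grows with $n$. Thus, the case that arises in most applications is not covered, and to our knowledge the following question has been open even for $d=2$.

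\begin{question}\label{q}
For fixed $d$, can the global min-\# problem be solved in $O(n^{3-\eps})$ time, for some $\eps>0$?
\end{question}

Our starting point is the algorithm of Buchin et al.~\cite{BBMM} for the Fr\'echet distance of two given curves, which extends work of Agarwal et al.~\cite{ABKS}. It cuts one curve into short \emph{strips} and builds an arrangement for each. The cell that contains a query segment determines the combinatorial \emph{signature} of this segment with respect to the strip. Everything that depends only on the signature can be tabulated in advance.

\paragraph{Our contribution}
We answer Question~\ref{q} in the affirmative for every fixed $d$ (Theorem~\ref{thm:main}), and we extend the result to the min-$\delta$ problem (Theorem~\ref{thm:opt}); see Table~\ref{tab}. The algorithms are exact and Las Vegas, and they run on a real RAM.\footnote{Appendix~\ref{app} describes the model and states the four published tools that we use.} They use fast matrix multiplication. The constant $\eps$ is very small, and we make no attempt to optimize it.

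In~\cite{BBMM}, the tables cover whole boxes of the free-space diagram, which limits the strips to polylogarithmic length. We tabulate only the signatures of single segments, so our strips can have polynomial length. The price is that a signature says nothing about the number of vertices used so far. The main new step is a way to combine these counts with the signatures (Section~\ref{sec:cross}). It relies on a batching technique from Chan's algorithm for geometric shortest paths~\cite{Chan}.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Problem & Old & New\\
\hline\hline
global min-\# & $O(n^3)$~\cite{BC,KKLMW} & $O(n^{3-\eps})$\\
\hline
global min-$\delta$ & no subcubic bound & $O(n^{3-\eps})$
\end{tabular}
\caption{Fr\'echet simplification in $\R^d$, for fixed $d$. The new bounds hold in expectation, and $\eps>0$ depends on $d$.}
\label{tab}
\end{table}

\paragraph{Recent developments}
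The signature technique has since been refined by Cheng and Huang~\cite{CH} and by Chan and Hair~\cite{CHair}, who compute the Fr\'echet distance in time $n^2/\log^2 n$, up to $\log\log n$ factors. Our strip tables have the same form as those in~\cite{CHair}. Alman and Vassilevska Williams~\cite{AV} recently obtained a truly subcubic algorithm for all-pairs shortest paths. We do not use their result. The recurrence below is not a min-plus product, because the feasibility of a transition depends jointly on four indices.

\section{Preliminaries and Basic Definitions}\label{sec:prelim}

Throughout, constants may depend on $d$, and $\Ot(\cdot)$ hides factors $n^{o(1)}$. We view $P$ as a function $[0,n]\to\R^d$ with $P(c)=p_c$ that is affine between consecutive integers. \emph{Edge $j$} is the subcurve $P[j-1,j]$. The \emph{Fr\'echet distance} $d_F$ of two curves is the infimum, over all continuous, nondecreasing, surjective reparametrizations of both, of the largest distance between corresponding points. A \emph{simplification with $k$ links} is a sequence $0=i_0<\dots<i_k=n$. It is \emph{valid} if the polygonal curve through $p_{i_0},\dots,p_{i_k}$ has Fr\'echet distance at most $\delta$ from $P$.

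Let $e(\lambda)=(1-\lambda)x+\lambda y$ be a directed segment. The \emph{door} of an index $c$ on $e$ is the interval
\[
[\ell_e(c),r_e(c)]=\{\lambda\in[0,1] : \|e(\lambda)-p_c\|\le\delta\}.
\]
If it is empty, we set $\ell_e(c)=+\infty$ and $r_e(c)=-\infty$. We say that $e$ \emph{stabs} the index interval $[a,b]$ if there are $\lambda_a\le\dots\le\lambda_b$ with each $\lambda_c$ in the door of $c$. Choosing each $\lambda_c$ as small as possible shows that
\begin{equation}\label{eq:stab}
e \text{ stabs } [a,b]\iff \ell_e(c)\le r_e(c')\ \text{ for all } a\le c\le c'\le b.
\end{equation}
The \emph{summary} of $[a,b]$ for $e$ records whether $e$ stabs $[a,b]$, the maximum of $\ell_e$ on $[a,b]$, and the minimum of $r_e$ on $[a,b]$. By~\eqref{eq:stab}, the summaries of two adjacent intervals yield the summary of their union in constant time.

For $0\le h<i\le n$, the \emph{shortcut} $(h,i)$ is the segment from $p_h$ to $p_i$. We write $\ell_j$ and $r_j$ for the doors on edge $j$, that is, on the shortcut $(j-1,j)$. We need two standard facts~\cite{AG}.
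\begin{enumerate}
\item[(F1)] A simplification is valid if and only if there are $0=t_0\le\dots\le t_k=n$ such that, for $u=1,\dots,k$, the shortcut $(i_{u-1},i_u)$ has Fr\'echet distance at most $\delta$ from $P[t_{u-1},t_u]$.
\item[(F2)] Let $s\le t$ lie on edges $a\le j$, respectively, with $\|P(s)-p_h\|\le\delta$ and $\|P(t)-p_i\|\le\delta$. Then $(h,i)$ has Fr\'echet distance at most $\delta$ from $P[s,t]$ if and only if $a=j$ or $(h,i)$ stabs $[a,j-1]$.
\end{enumerate}

We use the following variant of the dynamic programs in~\cite{BC,KKLMW}. Set $E(0,1)=0$ and $E(i,1)=\infty$ for $i>0$. For $0\le i\le n$ and $1\le j,b\le n$, let
\begin{align}
E(i,j)&=\begin{cases}1+U(i,j-1)&\text{if }\ell_j(i)\le r_j(i),\\ \infty&\text{otherwise}\end{cases}\qquad(j\ge2),\label{eq:E}\\
V(i,j)&=\min\bigl\{E(i,j),\ 1+\min\{E(h,j): h<i,\ \ell_j(h)\le r_j(i)\}\bigr\},\label{eq:V}\\
U(i,b)&=\min\{V(h,a): h<i,\ 1\le a\le b,\ (h,i)\text{ stabs }[a,b]\}.\label{eq:U}
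\end{align}
Here $\min\emptyset=\infty$. Informally, $E(i,j)$ counts the links needed to enter edge $j$ with vertex $p_i$, and $V(i,j)$ counts the links needed to leave it with $p_i$.

\begin{lemma}\label{lem:dp}
The minimum number of links in a valid simplification is $V(n,n)$. Given $U(\cdot,j-1)$, we can find $E(\cdot,j)$ and $V(\cdot,j)$ in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
Take a valid simplification with parameters $t_u$ as in (F1), and put $j_u=\max\{1,\lceil t_u\rceil\}$. We show by induction that $V(i_u,j_u)\le u$, and that $E(i_u,j_u)\le u$ if $u=0$ or $j_{u-1}<j_u$. The case $u=0$ is clear. If $j_{u-1}<j_u$, both bounds follow from (F2), \eqref{eq:U}, and~\eqref{eq:E}. Otherwise, let $v<u$ be the first index with $j_v=j_u=j$. Since $t_v\le t_u$, we have $\ell_j(i_v)\le r_j(i_u)$, so $V(i_u,j)\le1+E(i_v,j)\le u$.

Conversely, suppose that $E(i,j)$ is finite. We claim that some vertex subsequence from $p_0$ to $p_i$ with $E(i,j)$ links is within Fr\'echet distance $\delta$ of $P[0,j-1+\ell_j(i)]$. Likewise, for finite $V(i,j)$, there is one with $V(i,j)$ links for $P[0,j-1+r_j(i)]$. Both statements follow by induction. Each term that adds $1$ appends a link that is feasible by (F2). For the term $E(i,j)$ in~\eqref{eq:V}, we wait at $p_i$ while $P$ traverses the door. Since $r_n(n)=1$, we obtain a valid simplification with $V(n,n)$ links.

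To evaluate~\eqref{eq:V}, scan $i$ in increasing order. Keep the earlier values $E(h,j)$ in a search tree that is keyed by $\ell_j(h)$ and stores subtree minima.
\end{proof}

Finite entries are at most $n$, so we can store $\infty$ as $n+1$. Each entry carries the term that attains it, which lets us recover an optimal simplification by backtracking.

\paragraph{Basic approach and intuition}
The expensive part is~\eqref{eq:U}, where each of the $\Theta(n^2)$ shortcuts is scanned against all of $P$. Let $\rho$ be an integer parameter, later a small power of $n$, and let $\tau=\rho^2$. We cut $1,\dots,n$ into \emph{strips} of $\tau$ consecutive indices and each strip into \emph{runs} of $\rho$ indices. The last strip and the last run may be shorter.

With lookup tables, a shortcut passes a strip in logarithmic time, and the terms of~\eqref{eq:U} with $a$ and $b$ in one strip reduce to range searching (Section~\ref{sec:lookup}). The other terms are harder. For a single shortcut, the best $a$ may change with every $b$, and the relevant pairs of strips differ from one shortcut to the next. We first compute an estimate that few shortcuts can improve. We then show that an improvement can only occur between two runs with overlapping \emph{link counts}. Sorting by link count collects these pairs of runs into dense batches (Section~\ref{sec:cross}), and each batch is tested with one matrix product (Section~\ref{sec:batch}).

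\section{Building the Lookup Tables}\label{sec:lookup}

The \emph{signature} of a segment $e$ for a strip $S$ consists of the outcomes of all comparisons among the values $\ell_e(c)$ and $r_e(c)$, for $c\in S$. We identify a segment with a point in $\R^{2d}$. A set is \emph{simple} if it is semialgebraic of constant description complexity. The next lemma is the $d$-dimensional form of~\cite[Lemma~4.1]{BBMM}.

\begin{lemma}\label{lem:strip}
There is a constant $\kappa$ with the following property. For a strip $S$, we can construct in $O(\tau^\kappa)$ time a partition of $\R^{2d}$ into $O(\tau^\kappa)$ simple cells that supports point location in $O(\log\tau)$ time. For each cell and each interval $[a,b]\subseteq S$, a table states whether the segments in the cell stab $[a,b]$. It also gives an index that maximizes $\ell_e$ on $[a,b]$ and an index that minimizes $r_e$ on $[a,b]$, valid for all $e$ in the cell.
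\end{lemma}

\begin{proof}
Each comparison in the signature is a first-order condition of constant size on $e$. By quantifier elimination, it is determined by the signs of $O(1)$ polynomials of constant degree. Apply Fact~\ref{f:cegs} to these $O(\tau^2)$ polynomials. The signature is constant on each cell, and by~\eqref{eq:stab} it determines the table entries.
\end{proof}

Thus, once a segment has been located, the summary of any interval in $S$ is available in constant time.

\begin{lemma}\label{lem:short}
There is a constant $\gamma>0$ with the following property. Let $a$ lie in a strip $S$. Given $V(\cdot,a)$, we can find
$\min\{V(h,a): h<i,\ (h,i)\text{ stabs }[a,b]\}$
for all $i$ and all $b\in S$ with $b\ge a$ in total time $O(\tau^{\kappa+1}n^{2-\gamma})$.
\end{lemma}

\begin{proof}
Store the points $(p_h,h)\in\R^{d+1}$ with weights $V(h,a)$ in the structure of Fact~\ref{f:am}. For each $i$ and each cell $C$ of $S$, query the simple range $\{(x,z):(x,p_i)\in C,\ z<i\}$. The answer is a candidate for every $b$ such that the segments in $C$ stab $[a,b]$. There are $O(n\tau^\kappa)$ queries, and each takes $O(n^{1-\gamma}+\tau)$ time.
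\end{proof}

\section{Testing Many Pairs at Once}\label{sec:batch}

The following lemma adapts Chan's method for geometrically weighted graphs~\cite{Chan}. We include the proof, since we need a slightly different form.

\begin{lemma}\label{lem:batch}
For every simple relation $\Phi(u,v)$ between points of constant dimension, there is a $\beta>0$ such that the following holds. Let $\mathcal X$ and $\mathcal Y$ be families of $O(n)$ point sets, each of size at most $s=O(n^\beta)$. In total time $\Ot(n^2)$, we can decide for all $X\in\mathcal X$ and $Y\in\mathcal Y$ whether $\Phi(u,v)$ holds for some $u\in X$ and $v\in Y$.
\end{lemma}

\begin{proof}
Collect the points of all sets in $\mathcal X$, and pad them to $\Theta(ns)$ points with dummies that belong to no set. Make them distinct by appending a serial number. Lift each point $u$ to the vector of its monomials, up to the largest degree in $\Phi$. This vector lies in $\R^D$, for a constant $D\ge 2$. For fixed $v$, the truth of $\Phi(u,v)$ depends only on the position of the lifted point relative to $O(1)$ hyperplanes.

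Apply Fact~\ref{f:mat} to the lifted points, with $w=\lceil n^{1/10}\rceil$. For each point $v$ of each set in $\mathcal Y$, find the $O(w^{1-1/D})$ classes whose simplices are crossed by one of its hyperplanes. In any other class, $\Phi(\cdot,v)$ holds for all points or for none. In the former case, we say that $v$ \emph{accepts} the class. This step takes $O(nsw)$ time.

We test all points in the crossed classes directly. This costs
\[
O(ns\cdot w^{1-1/D}\cdot ns/w)=O(n^2s^2/w^{1/D}),
\]
which is $O(n^2)$ for $\beta=1/(20D)$. For the other classes, form two $0$-$1$ matrices. The first records whether $X$ has a point in a class, and the second records whether some point of $Y$ accepts the class. The nonzero entries of their product give the remaining pairs $(X,Y)$. The inner dimension is $O(w)$, so Fact~\ref{f:cop} applies.
\end{proof}

\section{Transitions Between Strips}\label{sec:cross}

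Let $A$ and $Z$ be adjacent index intervals that together consist of $m$ strips, with $A$ to the left of $Z$. Let $\mu$ be the last index of $A$. Suppose that $V(h,a)$ is known for all $h$ and all $a\in A$. For all $i$ and all $b\in Z$, we would like to find
\[
W(i,b)=\min\{V(h,a): h<i,\ a\in A,\ (h,i)\text{ stabs }[a,b]\}.
\]
A direct scan takes $\Theta(n^2m\rho^2)$ time. In this section, we save a factor of $\rho$.

\begin{lemma}\label{lem:cross}
There is a constant $\eta_0>0$ such that, if $\rho=O(n^{\eta_0})$ and the lookup tables are available, we can compute $W$ in expected time $\Ot(n^2m\rho)$.
\end{lemma}

A segment that stabs an interval also stabs its subintervals. Hence, $W(i,\cdot)$ is nondecreasing. For the same reason, $W$ does not change if we replace $V(h,a)$ by $\min_{a\le a'\le\mu}V(h,a')$. We do so in a local copy, and assume from now on that $V(h,\cdot)$ is nondecreasing on $A$.

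\subsection{Preprocessing the shortcuts}

Fix a shortcut $e$. For $a\in A$ and $b\in Z$, define
\[
f_e(a)=\begin{cases}\max\limits_{a\le c\le\mu}\ell_e(c)&\text{if $e$ stabs }[a,\mu],\\ +\infty&\text{otherwise,}\end{cases}
\qquad
g_e(b)=\begin{cases}\min\limits_{\mu<c\le b}r_e(c)&\text{if $e$ stabs }[\mu+1,b],\\ -\infty&\text{otherwise.}\end{cases}
\]
Both functions are nonincreasing, and by~\eqref{eq:stab},
\begin{equation}\label{eq:fg}
e\text{ stabs }[a,b]\iff f_e(a)\le g_e(b).
\end{equation}
We also need versions that look at only one strip. Let $f^\circ_e(a)$ be the maximum of $\ell_e$ from $a$ to the end of its strip. Let $g^\circ_e(b)$ be the minimum of $r_e$ from the beginning of the strip of $b$ to $b$.

We locate $e$ in the partition of each of the $m$ strips. Then we accumulate the summaries of whole strips, going outward from $\mu$ in both directions. After this, each of the four functions can be evaluated in constant time.

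An index $a\in A$ is \emph{blocked} for $e$ if $f_e(a)=+\infty$. Otherwise, it is \emph{local} if $f_e(a)=f^\circ_e(a)$, and \emph{inherited} if not. On the unblocked indices of a strip, we have $f_e=\max\{f^\circ_e,F\}$, where $F$ is the maximum of $\ell_e$ on the later strips of $A$ (or $-\infty$ if there are none). Since $f^\circ_e$ is nonincreasing within the strip, the blocked, local, and inherited indices form three consecutive intervals, and $f_e$ is constant on the inherited one. We find these intervals by binary search. The definitions for $Z$ are symmetric, with $g_e$ and $g^\circ_e$, and the three intervals appear in reverse order.

A run is \emph{local} for $e$ if all its indices are. In each strip, at most $2\rho$ local indices lie outside the local runs. The preprocessing takes $\Ot(n^2m)$ time for all shortcuts together.

\subsection{A first estimate}

We maintain upper bounds $\Wt\ge W$, initially $\infty$, and lower them with two operations on a shortcut $e=(h,i)$. To \emph{push} $a\in A$, find the largest $b\in Z$ with $f_e(a)\le g_e(b)$. To \emph{pull} $b\in Z$, find the smallest $a\in A$ with $f_e(a)\le g_e(b)$. In either case, if such an index exists, set $\Wt(i,b)\gets\min\{\Wt(i,b),V(h,a)\}$. An operation takes $O(\log n)$ time, by binary search. We perform the following steps.
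\begin{enumerate}
\item Sample each $h$ independently with probability $n^{-1/2}$. For each sampled $h$ and each $i>h$, push all $a\in A$ along $(h,i)$.
\item For each shortcut and each strip of $A$, push the last index of every run, the first inherited index, and all local indices outside the local runs.
\item For each shortcut and each strip of $Z$, pull the last inherited index and all local indices outside the local runs.
\item Replace each $\Wt(i,b)$ by $\min_{b'\ge b}\Wt(i,b')$.
\end{enumerate}
Step~4 preserves $\Wt\ge W$, because $W(i,\cdot)$ is nondecreasing. Steps~2 and~3 need $O(\rho)$ operations per shortcut and strip. The total expected time is $\Ot(n^{3/2}m\rho^2+n^2m\rho)$.

From now on, $\Wt$ is fixed. A \emph{violation} is a tuple $(h,a,i,b)$ with $h<i$, $a\in A$, and $b\in Z$ such that $(h,i)$ stabs $[a,b]$ and $V(h,a)<\Wt(i,b)$. To obtain $W$, it suffices to find all violations.

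\begin{claim}\label{cl:few}
The expected number of triples $(h,i,b)$ that occur in a violation is $O(n^{3/2}m\rho^2)$.
\end{claim}

\begin{proof}
Fix $(i,b)$. Sort the indices $h<i$ by $\min\{V(h,a): a\in A,\ (h,i)\text{ stabs }[a,b]\}$, with ties broken by index. By Steps~1 and~4, $\Wt(i,b)$ is at most this value for every sampled $h$. Thus, an index in a violation with $(i,b)$ precedes all sampled indices. There are at most $n^{1/2}$ such indices in expectation, and there are $O(nm\rho^2)$ pairs $(i,b)$.
\end{proof}

A \emph{left piece} is a pair $(h,R)$ with $R$ a run of $A$. A \emph{right piece} is a pair $(i,R')$ with $R'$ a run of $Z$. The \emph{span} of $(h,R)$ is the half-open interval $\bigl(V(h,\min R),\,V(h,\max R)\bigr]$. For fixed $h$, the spans are pairwise disjoint, since $V(h,\cdot)$ is nondecreasing.

\begin{claim}\label{cl:local}
Let $(h,a,i,b)$ be a violation, and let $R\ni a$ and $R'\ni b$ be runs. Then $R$ and $R'$ are local for $e=(h,i)$, and $\Wt(i,b)$ lies in the span of $(h,R)$.
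\end{claim}

\begin{proof}
By~\eqref{eq:fg}, neither $a$ nor $b$ is blocked. Suppose that $R$ is not local. Then Step~2 pushed an index $a'\le a$ with $f_e(a')=f_e(a)$: either $a$ itself, or the first inherited index of its strip. After Step~4, we have $\Wt(i,b)\le V(h,a')\le V(h,a)$, a contradiction.

Suppose that $R'$ is not local. Then Step~3 pulled an index $b'\ge b$ with $g_e(b')=g_e(b)\ge f_e(a)$. The pull found some $a'\le a$, and again $\Wt(i,b)\le V(h,a')\le V(h,a)$.

Finally, Step~2 pushed $\max R$, and $f_e(\max R)\le f_e(a)\le g_e(b)$. Hence,
\[
V(h,\min R)\le V(h,a)<\Wt(i,b)\le V(h,\max R).\qedhere
\]
\end{proof}

\subsection{Correcting the estimate}

There are too many pairs of pieces to look at all of them. However, the condition on the spans confines the violations to a few dense groups.

\begin{claim}\label{cl:batches}
In $\Ot(nm\rho^2)$ time, we can form $O(m\rho)$ \emph{batches} of $O(n)$ pieces each, with two properties:
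\begin{enumerate}
\item[(i)] if $b\in R'$ and $\Wt(i,b)$ lies in the span of $(h,R)$, then $(h,R)$ and $(i,R')$ share a batch; and
\item[(ii)] each right piece lies in at most $\rho$ batches.
\end{enumerate}
\end{claim}

\begin{proof}
Make a list of all pairs $(i,b)$, with key $\Wt(i,b)$, and all left pieces $(h,R)$, with key $V(h,\min R)$. Sort the list by key. Among equal keys, put the pairs before the pieces, and break further ties by position along $P$. Then the pairs with the same $i$ appear in their order along $P$, and so do the pieces with the same $h$.

Mark all left pieces, and all pairs $(i,b)$ in which $b$ is the first index of its run. There are $O(nm\rho)$ marks. Cut the list into $O(m\rho)$ sublists with at most $n$ marks each. The batch of a sublist consists of
\begin{itemize}
\item the right pieces that have a pair in the sublist;
\item the left pieces in the sublist; and
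\item for each $h$, the last piece $(h,\cdot)$ before the sublist, if there is one.
\end{itemize}
For each $i$, at most one of these right pieces has its marked pair before the sublist. Thus, a batch has size $O(n)$. A right piece has at most $\rho$ pairs, which gives (ii).

For (i), the key of $(h,R)$ is smaller than $\Wt(i,b)$. Every later piece $(h,\cdot)$ has key at least $V(h,\max R)\ge\Wt(i,b)$, so it comes after $(i,b)$. Therefore, $(h,R)$ is the last piece of $h$ before $(i,b)$, and it belongs to the batch of the sublist that contains $(i,b)$.
\end{proof}

We call two pieces $(h,R)$ and $(i,R')$ \emph{suspicious} if $h<i$ and there are $a\in R$ and $b\in R'$ with
\[
V(h,a)<\Wt(i,b)\quad\text{and}\quad f^\circ_e(a)\le g^\circ_e(b),\qquad\text{where } e=(h,i).
\]
If both runs are local for $e$, then by~\eqref{eq:fg} the pieces are suspicious exactly if they contain a violation. Unlike~\eqref{eq:fg}, however, the new condition involves only two strips. Once their signatures are fixed, it depends on just one vertex from each strip.

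\begin{claim}\label{cl:susp}
If $\eta_0$ is small enough, we can find all suspicious pairs of pieces in a batch in $\Ot(n^2)$ time.
\end{claim}

\begin{proof}
We represent a left piece $(h,R)$ by a set of tuples. For each $a\in R$ and each cell $C$ of the strip of $R$, the table gives an index $c$ with $f_e^\circ(a)=\ell_e(c)$ for all $e\in C$. We create the tuple $u=(h,p_h,V(h,a),C,p_c)$. Similarly, for a right piece $(i,R')$, each $b\in R'$, and each cell $C'$ of its strip, there is an index $c'$ with $g^\circ_e(b)=r_e(c')$ for all $e\in C'$. We create $v=(i,p_i,\Wt(i,b),C',p_{c'})$.

The cells are simple, so the tuples are points of constant dimension (see Appendix~\ref{app}). With $e$ the segment from $p_h$ to $p_i$, let $\Phi(u,v)$ be the condition
\[
h<i,\qquad V(h,a)<\Wt(i,b),\qquad e\in C\cap C',\qquad \ell_e(c)\le r_e(c').
\]
This is a simple relation between $u$ and $v$, and its complexity depends only on $d$. Each shortcut lies in exactly one cell per strip. Hence, two pieces are suspicious if and only if two of their tuples satisfy $\Phi$. A piece has $O(\rho\tau^\kappa)=O(\rho^{2\kappa+1})$ tuples, so Lemma~\ref{lem:batch} applies for $\eta_0\le\beta/(2\kappa+1)$.
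\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
We compute $\Wt$, form the batches, and apply Claim~\ref{cl:susp} to each batch. For every suspicious pair, we check in constant time whether both runs are local for its shortcut. If so, we \emph{inspect} the pair: we test its at most $\rho^2$ index pairs with~\eqref{eq:fg} and use each violation to lower an entry in a copy of $\Wt$. By Claims~\ref{cl:local} and~\ref{cl:batches}(i), every violation is found, so the copy ends up equal to $W$.

Processing the batches takes $\Ot(n^2m\rho)$ time, apart from the inspections. Each inspected pair contains a violation $(h,a,i,b)$, and we charge the inspection to the triple $(h,i,b)$. The triple determines the right piece. By Claim~\ref{cl:local} and the disjointness of the spans, it also determines the left piece. By Claim~\ref{cl:batches}(ii), it is thus charged at most $\rho$ times. By Claim~\ref{cl:few}, the inspections take expected time $O(n^{3/2}m\rho^5)$. If $\eta_0\le1/8$, this and all earlier costs are $\Ot(n^2m\rho)$.
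\end{proof}

\section{Solving the Min-\# Problem}\label{sec:main}

It remains to schedule the two kinds of transitions so that each value is known before it is needed.

\begin{theorem}\label{thm:main}
For every $d$, there is an $\eps>0$ such that the following holds. Given a polygonal curve with $n$ edges in $\R^d$ and $\delta\ge0$, a valid simplification with the minimum number of links can be found in expected time $O(n^{3-\eps})$.
\end{theorem}

\begin{proof}
Set $\rho=\lceil n^\eta\rceil$, for a constant $0<\eta\le\eta_0$. Build the lookup tables, initialize $U$ to $\infty$, and process the sequence of strips recursively, as follows.

If the sequence has more than one strip, split it into halves $A$ and $Z$. Recurse on $A$, use Lemma~\ref{lem:cross} to lower $U(i,b)$ to at most $W(i,b)$ for all $i$ and all $b\in Z$, and recurse on $Z$. If there is only one strip, go through its indices $a$ in order. Compute $V(\cdot,a)$ by Lemma~\ref{lem:dp}, and update $U$ by Lemma~\ref{lem:short}.

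Consider a term of~\eqref{eq:U} with indices $a\le b$. If they lie in one strip, the term is included when $a$ is processed. Otherwise, it is included at the node of the recursion that separates them, before the strip of $b$ is entered. By induction, $U(\cdot,a-1)$ is final when we compute $V(\cdot,a)$. Correctness follows from Lemma~\ref{lem:dp}.

The recursion has $O(\log n)$ levels, each with $O(n/\rho^2)$ strips in total. Thus, the calls to Lemma~\ref{lem:cross} take expected time $\Ot(n^3/\rho)$. Everything else takes $O(n^2\log n+\tau^{\kappa+1}n^{3-\gamma})$ time. The constants $\kappa$, $\gamma$, and $\eta_0$ do not depend on $\rho$, so we may choose $\eta\le\gamma/(2\kappa+3)$. The total is then $\Ot(n^{3-\eta})$, and any $\eps<\eta$ will do.
\end{proof}

\paragraph{Remark}
We have used only that the balls of the norm are convex and simple. Hence, the theorem also holds for $L_\infty$ and for $L_p$ with any fixed integer $p\ge1$. In particular, the cubic lower bound of~\cite{BC} does not carry over to any fixed dimension for these norms.

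\section{Computing the Smallest Error}\label{sec:opt}

Now we are given $k\ge1$, and we seek the smallest $\delta^*$ that admits a valid simplification with at most $k$ links. Theorem~\ref{thm:main} serves as the decision procedure. As in~\cite{HR,BBMM}, we first narrow the search by sampling critical values. We then use signatures to find the few places where the remaining values matter, in the spirit of~\cite{CHair}.

For a shortcut $e$ and indices $c\le c'$, the \emph{critical value} of the triple $(e,c,c')$ is
\[
\crit(e,c,c')=\min_{0\le\lambda\le\lambda'\le1}\max\bigl\{\|e(\lambda)-p_c\|,\ \|e(\lambda')-p_{c'}\|\bigr\}.
\]
It can be computed in constant time, and $\ell_e(c)\le r_e(c')$ holds if and only if $\delta\ge\crit(e,c,c')$. The recurrence depends on $\delta$ only through such tests on the edges of $P$ and through the intervals that each shortcut stabs. Thus, $\delta^*$ exists, and if $\delta^*>0$, one of the following holds:
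\begin{enumerate}
\item[(a)] $\delta^*=\crit(e,c,c')$ for an edge $e$ of $P$; or
\item[(b)] some shortcut $e$ stabs some interval for $\delta^*$, but for no smaller radius. By~\eqref{eq:stab}, $\delta^*$ is then the critical value of a triple $(e,c,c')$.
\end{enumerate}

\begin{theorem}\label{thm:opt}
For every $d$, there is an $\eps>0$ such that the min-$\delta$ problem for a polygonal curve with $n$ edges in $\R^d$ can be solved in expected time $O(n^{3-\eps})$.
\end{theorem}

\begin{proof}
One call to the decision procedure tests whether $\delta^*=0$, so assume that $\delta^*>0$. Draw $\lceil n^3/\tau\rceil$ of the $O(n^4)$ triples independently and uniformly at random. By binary search, find the largest sampled value $\delta_1<\delta^*$ and the smallest sampled value $\delta_2\ge\delta^*$, with defaults $0$ and $\infty$. A triple is \emph{active} if its critical value lies in the open interval $(\delta_1,\delta_2)$. If we order the triples outward from $\delta^*$, on either side, then the active ones precede the first sampled one. Hence, their number $K$ has expectation $O(n\tau)$.

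Add index $0$ to the first strip, and number the strips $1,\dots,q$. For each pair of strips $u\le v$, apply Fact~\ref{f:cegs} to the conditions $\delta_1<\crit(e,c,c')<\delta_2$, where $c\le c'$ lie in strips $u$ and $v$, respectively. Store with each cell the pairs $(c,c')$ that satisfy the condition. This takes $n^2\tau^{O(1)}$ time. Afterwards, one point location tells us whether a given shortcut has active triples in a given pair of strips, and it provides their list.

Next, we \emph{flag} some shortcuts. For a shortcut $e$, let $\varphi(u)$ be the smallest $v\ge u$ such that $e$ does not stab the union of strips $u,\dots,v$ for radius $\delta_1$. Set $\varphi(u)=q$ if there is no such $v$, and $\varphi(q+1)=q$. The function $\varphi$ is nondecreasing. We compute it in $\Ot(q)$ time, using Lemma~\ref{lem:strip} for radius $\delta_1$ and a balanced tree of summaries. We flag $e$ if it has an active triple in one of the $O(q)$ pairs of strips $(u,v)$ with $\varphi(u)\le v\le\varphi(u+1)$. For all shortcuts, this takes $\Ot(n^3/\tau)$ time, and at most $K$ shortcuts are flagged.

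Suppose that $\delta^*<\delta_2$ and that (b) holds for $e$ and an interval $[a,b]$. We show that $e$ is flagged. Let $[c,c']\subseteq[a,b]$ be an inclusion-minimal interval that $e$ does not stab for radius $\delta_1$. By minimality and~\eqref{eq:stab}, we have $\delta_1<\crit(e,c,c')\le\delta^*$, so this triple is active. Let $u$ and $v$ be the strips of $c$ and $c'$. Clearly, $\varphi(u)\le v$. By minimality, $e$ stabs the union of the strips strictly between $u$ and $v$, so $v\le\varphi(u+1)$. Thus, $e$ is flagged.

Finally, we list all active triples of the flagged shortcuts and of the $n$ edges of $P$, by querying all pairs of strips. This takes $\Ot((K+n)q^2)$ time, which is $\Ot(n^3/\tau)$ in expectation. By (a) and (b), either $\delta^*=\delta_2$, or $\delta^*$ is among the listed values. A second binary search finds it. In total, we make $O(\log n)$ calls to the decision procedure. For $\eta$ small enough, the additional expected time is $\Ot(n^3/\tau)$.
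\end{proof}

\section{Conclusion}

We have shown that optimal simplification under the global Fr\'echet distance takes truly subcubic time in every fixed dimension, whether we minimize the size or the error. The geometry enters through signatures of short strips, and the link counts determine which strips need to be compared.

Several questions remain. Is there a near-quadratic algorithm in the plane, as for the local problem? Can the exponent be lowered without fast matrix multiplication? Is there a truly subcubic algorithm for the Euclidean norm with polynomial dependence on the dimension?

\appendix
\section{Computational Model and Tools}\label{app}

\paragraph{Real RAM}
We use a real RAM with $O(\log n)$-bit integer words and access to random bits. As usual for semialgebraic problems, roots of constant-degree polynomials can be computed and compared in constant time.

\paragraph{Simple sets}
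A set in constant dimension is simple if it is defined by a Boolean combination of a constant number of polynomial inequalities of constant degree. By quantifier elimination~\cite{BPR}, every first-order formula of constant size over the reals defines a simple set. We encode a simple set by the coefficients of its polynomials and the truth table of its formula. This is a point of constant dimension, and membership is a simple relation between a point and such a code.

\begin{fact}[Chazelle et al.~\cite{CEGS}]\label{f:cegs}
Given $N$ polynomials of constant degree in a constant number $D$ of variables, one can compute in $N^{O(1)}$ time a partition of $\R^D$ into $N^{O(1)}$ simple cells, each with a sample point, such that every polynomial has constant sign on every cell. In the same time, one can build a point location structure with query time $O(\log N)$.
\end{fact}

\begin{fact}[Agarwal and Matou\v{s}ek~\cite{AM}]\label{f:am}
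For every dimension and every bound on the description complexity, there is a constant $0<\gamma<1$ such that $N$ weighted points can be preprocessed in $O(N\log N)$ time to report the minimum weight in a simple query range in $O(N^{1-\gamma})$ time.
\end{fact}

\begin{fact}[Matou\v{s}ek~\cite{Mat}]\label{f:mat}
Let $D\ge2$ and $\zeta>0$ be constants. Given $N$ points in $\R^D$ and $1\le w\le N$, one can partition the points in $O(N^{1+\zeta})$ time into $O(w)$ classes of size $O(N/w)$, each contained in a relatively open simplex, such that every hyperplane crosses $O(w^{1-1/D})$ of the simplices. Here, a hyperplane crosses a simplex if it intersects the simplex without containing it.
\end{fact}

\begin{fact}[Coppersmith~\cite{Cop}]\label{f:cop}
An $N\times N^{0.17}$ matrix and an $N^{0.17}\times N$ matrix can be multiplied with $N^{2+o(1)}$ arithmetic operations.
\end{fact}

\end{document}
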